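\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{\textbf{The radius of spatial analyticity for the Benjamin--Ono and intermediate long wave equations does not decay to zero}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the radius of spatial analyticity for the intermediate long wave equation and for the Benjamin--Ono equation is bounded below by a positive constant for all time. The result holds for data of any size, on the line and on the circle, with estimates that are uniform in the depth. The proof sums all the correction terms of the $I$-method into an exact conservation law. For the Benjamin--Ono equation on the line we also compute the limit of the radius as time goes to infinity. It is the smaller of two numbers: the width of a conserved strip in which the solution is meromorphic, and the width of the narrowest soliton.
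\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{ilw}
u_t=\partial_x(\G u-u^2),\qquad u(0,x)=u_0(x),\qquad \G=D\coth(hD),\quad D=-i\partial_x .
\end{equation}
The function $u$ is real-valued and $x\in\R/P\mathbb Z$, where $P=\infty$ stands for the line. For $0<h<\infty$, this is the intermediate long wave (ILW) equation for internal waves in a fluid of depth $h$, written in a moving frame. For $h=\infty$ we put $\G=|D|$ and obtain the Benjamin--Ono (BO) equation. As $h\to0$, a rescaling of \eqref{ilw} converges to the Korteweg--de Vries (KdV) equation. Global well-posedness in Sobolev spaces and both limits in $h$ go back to \cite{ABFS}.

We measure analyticity in the Gevrey spaces with norms
$$
\|f\|_{G^\sigma}=\|e^{\sigma|D|}f\|_{L^2},\qquad
\|f\|_{G^{\sigma,1}}=\|(1+\sigma|D|)e^{\sigma|D|}f\|_{L^2}.
$$
Elements of $G^\sigma$ are holomorphic in the strip $|\Im z|<\sigma$. The radius of analyticity of a solution is
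$$
\sigma(t)=\sup\{\sigma:\ u(t)\in G^\sigma\}.
$$
There are two basic questions. Does a solution starting in $G^{\sigma_0}$ remain there? If it does not, how does $\sigma(t)$ behave for large $t$?

Most of the work on these questions gives lower bounds that decay in time. For KdV on the line, Bona, Gruji\'c and Kalisch \cite{BGK} obtained the rate $t^{-12}$. Selberg and da Silva \cite{SdS} reached $t^{-4/3-\varepsilon}$ with an almost conservation law, and Tesfahun \cite{T} removed the $\varepsilon$. Huang and Wang \cite{HW} added a cubic and a quartic correction to the Gevrey energy, following the $I$-method \cite{CKSTT}, and obtained $t^{-1/4}$. They suggested that more corrections should give a better rate. Algebraic bounds for other equations can be found in \cite{AK,BC,FP}. For periodic KdV, Kappeler and P\"oschel \cite{KP} proved a bound independent of time by means of Birkhoff coordinates.

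Less is known for the nonlocal equations \eqref{ilw}. They cannot be solved by iteration in Sobolev spaces \cite{MST}, so the local theory behind \cite{SdS,HW} is not available. Y.~Wang \cite{YW} recently proved that small periodic solutions of BO keep their strip of analyticity. To our knowledge, no time-independent bound was known on the line, for large periodic data, or at finite depth. Our first result covers all these cases.

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ with the following property. Let $0<h\le\infty$, $0<P\le\infty$ and $\sigma>0$. If $u_0\in G^{\sigma,1}$ is real and
\begin{equation}\label{small}
\sigma\Big(1+\frac\sigma h\Big)^2\Big(1+\frac\sigma P\Big)\|u_0\|^2_{G^{\sigma,1}}\le c,
\end{equation}
then the solution of \eqref{ilw} is global and satisfies
$$
\sup_{t\in\R}\|u(t)\|_{G^{\sigma,1}}\le C\|u_0\|_{G^{\sigma,1}}.
$$
In particular, $\inf_{t\in\R}\sigma(t)>0$ for every $\sigma_0>0$ and every real $u_0\in G^{\sigma_0}$.
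\end{theorem}

The last assertion holds because $\|u_0\|_{G^{\sigma,1}}\le\|u_0\|_{G^{\sigma_0}}$ for $\sigma\le\sigma_0/2$. Thus \eqref{small} is satisfied once $\sigma$ is small.

\begin{remark}
Condition \eqref{small} is scale invariant and survives the shallow water limit. As $h\to0$ with $v(0)$ fixed, the function $v(t,x)=\frac3hu(\frac{3t}h,x-\frac{3t}{h^2})$ converges to the solution of $v_t+v_{xxx}+(v^2)_x=0$ \cite{ABFS}. On the line, \eqref{small} holds for small $h$ if $\sigma^3\|v(0)\|^2_{G^{\sigma,1}}\le c$. By Fatou's lemma, the bound of Theorem \ref{thm1} therefore passes to the equation studied in \cite{HW}.
\end{remark}

For BO on the line we can determine the behavior of $\sigma(t)$ exactly. Let $\Pi$ be the projection onto the space $L^2_+$ of $L^2$ functions with nonnegative frequencies, and write $u_+=\Pi u$. This function is holomorphic in the upper half-plane $\C_+$. The solitons of BO are given by
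$$
u_+(t,x)=\frac{i}{x-x_0-t/y+iy},\qquad y>0,
$$
and have radius of analyticity $y$. We define the \emph{radius of meromorphy} by allowing finitely many poles of this form:
$$
\sigma^*(u)=\sup\Big\{s\ge0:\ u_+-\sum_{j=1}^J\frac{i}{x-p_j}\in G^s\ \text{ for some } J\ge0,\ \Im p_j<0\Big\}.
$$
Repetitions among the $p_j$ are allowed. This number equals the radius of analyticity unless the nearest singularities of $u_+$ are such poles.

The Lax operator of BO is $L_uf=Df-\Pi(uf)$, acting in $L^2_+$. Let $\lambda_1<\lambda_2<\cdots$ be the negative eigenvalues of $L_{u_0}$, and put $y_j=1/(2|\lambda_j|)$. We set $y_1=\infty$ if there are none.

\begin{theorem}\label{thm2}
Let $h=P=\infty$, and let $u_0\in G^{\sigma_0}$ be real, with $\sigma_0>0$. Put $\sigma^*=\sigma^*(u_0)\ge\sigma_0$.
\begin{description}
\item[(a)] $\sigma^*(u(t))=\sigma^*$ for all $t$. In particular, $u_+(t)$ is meromorphic in $\Im z>-\sigma^*$.
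\item[(b)] Let $0<s<\sigma^*$ be different from all the $y_j$. For large $|t|$, the function $u_+(t)$ has one pole $p_j(t)$ for each $j$ with $y_j<s$, and no other pole in $\Im z\ge-s$. These poles are simple with residue $i$, and as $|t|\to\infty$,
$$
\Im p_j(t)\to-y_j,\qquad \Re p_j(t)/t\to1/y_j .
$$
\item[(c)] The radius of analyticity converges:
$$
\lim_{|t|\to\infty}\sigma(t)=\min\{\sigma^*,y_1\}.
$$
For every $s$ smaller than this limit, $\limsup_{|t|\to\infty}\|u(t)\|_{G^s}<\infty$.
\end{description}
\end{theorem}

No spatial decay beyond $L^2$ is assumed. As an example, take $u_0=ae^{-x^2}$, so that $\sigma^*=\infty$. If $a<0$, then $L_{u_0}\ge0$ and $\sigma(t)\to\infty$. As $a\to+\infty$, testing $L_{u_0}$ on a fixed function gives $y_1\to0$. Hence for every $\sigma>0$ there are entire data whose solution lies outside $G^\sigma$ for all large $|t|$. So a smallness condition in Theorem \ref{thm1} is necessary. We do not obtain an analogue of Theorem \ref{thm2} at finite depth.

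The proof of Theorem \ref{thm1} carries the suggestion of \cite{HW} to infinite order, in three steps.
\begin{description}
\item[(1)] Write the correction of degree $k$ to a weighted energy as a contour integral of a rational function. The rational functions come from the B\"acklund transformation of \cite{SAK}.
\item[(2)] Show that this correction grows at most geometrically in $k$, with no loss in the exponential weight.
\item[(3)] Sum over $k$ to get an exactly conserved quantity, comparable to the weighted energy.
\end{description}
The idea of building energies from a generating function of conservation laws is due to Koch and Tataru \cite{KT} and to Killip, Vi\c san and Zhang \cite{KVZ}. For Sobolev bounds of this kind for ILW, see \cite{HKV}.

Theorem \ref{thm2} rests on a determinant formula (Lemma \ref{lem-det}). It expresses $\exp(-\int_0^\sigma u_+(\zeta-is)\,ds)$ as a holomorphic function on $\C_+$ that is bounded by conserved quantities. The commutator identities we use are those behind G\'erard's explicit formula \cite{Ge}. We also need a weak form of soliton resolution. Soliton resolution for BO was proved by Gassot, G\'erard and Miller \cite{GGM} for decaying data; see also \cite{PT}. We follow the idea of taking weak limits along rays, and give a direct proof of the statement that we use.

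\section{Preliminaries}

The change $u\mapsto\sigma u(\sigma^2t,\sigma x)$ replaces $(h,P,\sigma)$ by $(h/\sigma,P/\sigma,1)$ and preserves \eqref{small}. In Sections 2--4 we therefore take $\sigma=1$, and we write
$$
\beta=1+h^{-1},\qquad \gamma=(1+P^{-1})^{1/2}.
$$
In these sections $c$ and $C$ are absolute constants. We put $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$. Frequency integrals are taken with respect to $d\xi/2\pi$ on the line, and with respect to $P^{-1}$ times counting measure on the circle. In both cases $\int(1+|\xi|)^{-2}\le\gamma^2$.

\subsection{Local well posedness}

\begin{proposition}\label{prop-loc}
Let $u_0\in G^{1,1}$ be real. There is $\delta>0$, depending only on $P$ and on a bound for $\|u_0\|_{G^{1,1}}$, such that \eqref{ilw} has a real solution $u\in C^1([-\delta,\delta];G^{3/4})$. It is unique in $C([-\delta,\delta];H^2)$.
\end{proposition}

\begin{proof}
The norms $|v|_\rho=\|(1+|D|)e^{\rho|D|}v\|_{L^2}$, $0<\rho\le1$, are algebra norms up to a factor $C\gamma$, and $e^{t\partial_x\G}$ preserves them. Hence $v=e^{-t\partial_x\G}u$ solves an equation $v_t=\Phi(t,v)$ with
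$$
|\Phi(t,v)-\Phi(t,v')|_{\rho'}\le\frac{C\gamma}{\rho-\rho'}(|v|_\rho+|v'|_\rho)|v-v'|_\rho,\qquad\rho'<\rho .
$$
The abstract Cauchy--Kovalevskaya theorem \cite{N} gives a solution for a short time with $\rho=7/8$. Uniqueness follows from the $L^2$ energy estimate for the difference of two solutions.
\end{proof}

\subsection{Multi-linear forms for ILW}

Set
$$
\omega(\xi)=\tfrac12\big(\xi+\xi\coth(h\xi)\big)=\frac{\xi}{1-e^{-2h\xi}},\qquad \Omega(\xi)=\omega(\xi)-\omega(0).
$$
For $h=\infty$ this means $\omega(\xi)=\max\{\xi,0\}$. The function $\omega$ is nonnegative, nondecreasing and convex, and
\begin{equation}\label{omega}
\omega(0)=\frac1{2h},\qquad \omega(\xi)-\omega(-\xi)=\xi,\qquad \tfrac12\le\omega'\le1\ \text{ on }(0,\infty).
\end{equation}
We also write $\omega$ for the operator $\omega(D)=\frac12(D+\G)$. The next identity is a form of the transformation in \cite{SAK}.

\begin{lemma}\label{lem-back}
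Let $\kappa\in\C$ and let $\chi\in H^\infty$ be complex-valued. Put
$$
p=\kappa(e^\chi-1),\qquad u=p-\omega\chi,\qquad W=\G\chi_x+\chi_x\G\chi-2p\chi_x .
$$
Then
\begin{equation}\label{back}
(\kappa e^\chi-\omega)W=\G u_x-(u^2)_x,\qquad \int(e^\chi-1)W\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $D\chi\cdot\G\chi=(\omega(D)\chi)^2-(\omega(-D)\chi)^2$. Since $\omega(-\xi)=e^{-2h\xi}\omega(\xi)$,
$$
\omega(\xi+\eta)\big[\omega(\xi)\omega(\eta)-\omega(-\xi)\omega(-\eta)\big]=(\xi+\eta)\omega(\xi)\omega(\eta).
$$
By continuity this also holds for $h=\infty$. Thus $\omega(\chi_x\G\chi)=\partial_x(\omega\chi)^2$. Using this and $p_x=(p+\kappa)\chi_x$, we find that the two sides of the first identity in \eqref{back} differ by
$$
(p+\kappa)(\G-2\omega)\chi_x+p_x(\G-2\omega)\chi+(2\omega-\G)p_x=Dp_x-(p+\kappa)D\chi_x-p_xD\chi=0 .
$$
For the second identity, write
$$
(e^\chi-1)W=\partial_x\big((e^\chi-1)\G\chi\big)-\chi_x\G\chi-2\kappa(e^\chi-1)^2\chi_x .
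$$
The first and last terms are derivatives. The middle term has integral zero because the symbol of $\G$ is even.
\end{proof}

The relation between $u$ and $\chi$ can be written as
\begin{equation}\label{chi}
(\kappa-\omega)\chi=u-\kappa(e^\chi-1-\chi).
\end{equation}
We solve it as a formal power series in $u$. Let $X_k$ and $F_k$ be the symbols of the terms of degree $k$ in $\chi$ and in $e^\chi-1-\chi$. Then $X_1=(\kappa-\omega(\xi_1))^{-1}$, and for $k\ge2$,
\begin{equation}\label{rec}
F_k=\sum_{m=2}^k\frac1{m!}\sum_{k_1+\cdots+k_m=k}X_{k_1}\otimes\cdots\otimes X_{k_m},\qquad
X_k=-\frac{\kappa F_k}{\kappa-\omega(\xi_1+\cdots+\xi_k)} .
\end{equation}
Here $(\xi_1,\dots,\xi_k)$ is cut into consecutive blocks of lengths $k_1,\dots,k_m\ge1$, and $X_{k_i}$ is evaluated on the $i$-th block. Each $F_k$ is a rational function of $\kappa$. Its poles are values of $\omega$ at sums of blocks.

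Given an entire function $f$, we define
\begin{equation}\label{Mk}
M_k(\xi_1,\dots,\xi_k)=\frac1{2\pi i}\oint f(\kappa)F_k(\kappa;\xi_1,\dots,\xi_k)\,d\kappa,\qquad k\ge2,
\end{equation}
where the contour surrounds all the poles. The associated forms are
$$
\Lambda_k(M;u_1,\dots,u_k)=\int_{\xi_1+\cdots+\xi_k=0}M\,\widehat u_1(\xi_1)\cdots\widehat u_k(\xi_k),\qquad
E_k(u)=\Lambda_k(M_k;u,\dots,u).
$$
We put $E_1=0$, and write $E_k'(u)\phi$ for the derivative of $E_k$ in the direction $\phi$.

\begin{proposition}\label{prop-tel}
If $u\in L^2$ and $\widehat u$ has compact support, then for $k\ge2$,
\begin{equation}\label{tel}
E_k'(u)\,\G u_x=E_{k-1}'(u)\,(u^2)_x .
\end{equation}
\end{proposition}

\begin{proof}
We compute with formal series in $u$, modulo terms of degree greater than $k$. Only a bounded set of frequencies occurs, so all terms are defined when $|\kappa|$ is large.

Let $\dot\chi$ be the derivative of $\chi$ in the direction $\G u_x-(u^2)_x$. Differentiating \eqref{chi} and using Lemma \ref{lem-back}, we get $(\kappa e^\chi-\omega)(\dot\chi-W)=0$. The part of degree zero of this operator is $\kappa-\omega$, which is invertible. So $\dot\chi=W$. By the second identity in \eqref{back}, the derivative of $\int(e^\chi-1-\chi)\,dx$ in the same direction vanishes.

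The part of degree $k$ of this statement is \eqref{tel}, with $F_k,F_{k-1}$ in place of $M_k,M_{k-1}$. Now multiply by $f(\kappa)$ and integrate over a large circle.
\end{proof}

Identity \eqref{tel} is the recursion of the $I$-method. The usual way to solve it is to divide by the resonance function at each step. Formula \eqref{Mk} avoids that division.

\section{Point-wise bounds for $F_k$ and $M_k$}

\subsection{Estimates for $F_k$}

The factor $\kappa$ in \eqref{rec} can be large. The next lemma shows that it is always compensated by a large denominator.

\begin{lemma}\label{lem-F}
Let $\Re\kappa\ge-1$ and $|\Im\kappa|\le1$. Assume that $|\kappa-\omega(\eta)|\ge1$ whenever $\eta$ is the sum of a block of $(\xi_1,\dots,\xi_k)$. Put $N=\max\{1,\Re\kappa-\omega(0)\}$. If $\xi_1+\cdots+\xi_k=0$, then
$$
|F_k|\le C^k\beta^{k-2}N^{-1}.
$$
\end{lemma}

\begin{proof}
Note that $|\kappa|\le2\beta N$. Call a block with sum $\eta$ \emph{low} if $\Omega(\eta)\le\frac34N$, and \emph{high} if $\Omega(\eta)>\frac32N$. For blocks of either kind,
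\begin{equation}\label{gap}
|\kappa-\omega(\eta)|\ge N/4 .
\end{equation}

Suppose that a block with sum $\eta$ is not high, and cut it into $m\ge2$ pieces. One piece has sum at most $\frac12\max\{\eta,0\}$. Since $\Omega$ is nondecreasing and convex with $\Omega(0)=0$, that piece is low.

Define positive numbers by
$$
a_1=4,\qquad b_k=\sum_{m=2}^k\frac1{m!}\sum_{k_1+\cdots+k_m=k}a_{k_1}\cdots a_{k_m},\qquad a_k=8b_k\quad(k\ge2).
$$
We claim that on every block of length $l$:
\begin{description}
\item[(i)] $|X_l|\le a_l\beta^{l-1}$, with an extra factor $N^{-1}$ if the block is low;
\item[(ii)] for $l\ge2$, $|F_l|\le b_l\beta^{l-2}$, with an extra factor $N^{-1}$ if the block is not high.
\end{description}
For $l=1$, (i) follows from \eqref{gap} and the hypothesis. If (i) holds for shorter blocks, then (ii) follows from \eqref{rec} and the preceding paragraph.

It remains to deduce (i) from (ii). On a low or high block, $|\kappa/(\kappa-\omega(\eta))|\le8\beta$ by \eqref{gap}, which gives (i). On any other block this quotient is at most $2\beta N$, and the factor $N$ is cancelled by the extra factor in (ii). This proves the claim.

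The series $a(x)=\sum a_kx^k$ solves $a=4x+8(e^a-1-a)$. By the implicit function theorem it converges near $0$, so $b_k\le C^k$. A block with sum zero is not high, and the lemma follows from (ii).
\end{proof}

\subsection{Estimates for $M_k$}

Fix $R\ge1$ and put
$$
\rho(\eta)=\min\Big\{\eta,\frac{\eta+R}2\Big\}\quad(\eta\ge0),\qquad
w(\xi)=(1+|\xi|)e^{\rho(|\xi|)},\qquad \|u\|_w=\|w(D)u\|_{L^2}.
$$
The function $\rho$ is subadditive, with slope between $\frac12$ and $1$. The norm $\|\cdot\|_w$ is continuous on $G^\sigma$ for every $\sigma>\frac12$, and it increases to $\|\cdot\|_{G^{1,1}}$ as $R\to\infty$. No constant $c$ or $C$ below depends on $R$.

Define a nondecreasing function $f_0$ by
$$
f_0(y)=0\quad(y\le0),\qquad f_0(\Omega(\eta))=\eta\,w(\eta)^2\quad(\eta\ge0).
$$
In \eqref{Mk} we take the entire function
$$
f(\kappa)=\int_\R e^{-(\kappa-\omega(0)-y)^2}f_0(y)\,dy .
$$

\begin{lemma}\label{lem-M}
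Let $\xi_1+\cdots+\xi_k=0$ and $\Xi=\frac12\sum_j|\xi_j|$. Then
\begin{equation}\label{Mbound}
|M_k|\le C^k\beta^{k-2}w(\Xi)^2 .
\end{equation}
Moreover, $M_2(\xi,-\xi)\ge c\,w(\xi)^2$.
\end{lemma}

\begin{proof}
Define $Y$ on $[0,\infty)$ by $Y(\Omega(\eta))=w(\eta)^2$. By \eqref{omega}, the slope of $\log Y$ is between $1$ and $8$, and $f_0(y)\le2yY(y)$. Write $\lambda=\Re\kappa-\omega(0)$. For $|\Im\kappa|\le1$ it follows that
$$
|f(\kappa)|\le C\max\{1,\lambda\}\,Y(\lambda)\quad(\lambda\ge0),\qquad |f(\kappa)|\le Ce^{-\lambda^2}\quad(\lambda\le0).
$$
Every sum of a block lies in $[-\Xi,\Xi]$. So we may integrate in \eqref{Mk} over the rectangle with vertices $\omega(-\Xi)-1\pm i$ and $\omega(\Xi)+1\pm i$. Lemma \ref{lem-F} applies on this contour and gives
$$
|M_k|\le C^k\beta^{k-2}\Big(1+Y(\Omega(\Xi)+1)+\int_0^{\Omega(\Xi)+1}Y(\lambda)\,d\lambda\Big).
$$
The bracket is at most $CY(\Omega(\Xi))=Cw(\Xi)^2$. This proves \eqref{Mbound}.

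For $k=2$, the residue theorem and \eqref{omega} give
$$
M_2(\xi,-\xi)=\frac{f(\omega(\xi))-f(\omega(-\xi))}{2\xi},
$$
which is even and continuous in $\xi$. Let $\xi>0$. Since $f$ and $f_0$ are nondecreasing on $\R$, the numerator is at least
$$
f(\omega(\xi))-f(\omega(0))\ge\int_0^1e^{-y^2}\big[f_0(\Omega(\xi)+y)-f_0(y)\big]\,dy .
$$
Write $\Omega(\xi)+y=\Omega(\eta_1)$ and $y=\Omega(\eta_0)$ with $\eta_0,\eta_1\ge0$. Then $\eta_1\ge\xi$ and $\eta_1-\eta_0\ge\Omega(\xi)\ge\xi/2$. The bracket is therefore at least $(\eta_1-\eta_0)w(\eta_1)^2\ge\frac\xi2w(\xi)^2$.
\end{proof}

\section{The analyticity radius for ILW}

\subsection{Conservation law}

\begin{lemma}\label{lem-multi}
For $k\ge2$,
$$
|\Lambda_k(M_k;u_1,\dots,u_k)|\le C^k(\beta\gamma)^{k-2}\prod_{j=1}^k\|u_j\|_w .
$$
\end{lemma}

\begin{proof}
Split the domain according to the indices $a\ne b$ of the largest and the smallest frequency. The positive frequencies add up to $\Xi$, and the negative ones to $-\Xi$. Hence $\Xi\le k\min\{|\xi_a|,|\xi_b|\}$ and $2\rho(\Xi)\le\sum_j\rho(|\xi_j|)$. This gives
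$$
w(\Xi)^2\le k^2w(\xi_a)w(\xi_b)\prod_{j\ne a,b}\frac{w(\xi_j)}{1+|\xi_j|} .
$$
Apply \eqref{Mbound} and Young's inequality, with the factors $a,b$ in $L^2$ and the others in $L^1$. By the Cauchy--Schwarz inequality, each $L^1$ norm is at most $\gamma\|u_j\|_w$.
\end{proof}

\begin{lemma}\label{lem-cons}
There are absolute constants $c_1>0$ and $C_1\ge1$ with the following property. Let $I$ be a compact interval, and let $u\in C^1(I;G^{3/4})$ be a real solution of \eqref{ilw} with $\beta\gamma\|u(t)\|_w\le c_1$ on $I$. Then
$$
E(u(t))=\sum_{k\ge2}E_k(u(t))
$$
is constant on $I$, and $\|u(t)\|_w\le C_1\|u(t')\|_w$ for all $t,t'\in I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-multi}, both sides of \eqref{tel} are continuous on $G^{3/4}$. So \eqref{tel} holds on this space. The time derivative of a partial sum therefore telescopes:
$$
\frac d{dt}\sum_{k=2}^nE_k(u)=-E_n'(u)\,(u^2)_x .
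$$
The right side is bounded by $nC^nc_1^{n-2}\|u\|_w\|(u^2)_x\|_w$. If $c_1$ is small, it tends to zero uniformly on $I$ as $n\to\infty$. Hence $E(u(t))$ is constant.

Lemma \ref{lem-M} gives $c\|u\|_w^2\le E_2(u)\le C\|u\|_w^2$, and Lemma \ref{lem-multi} gives $|E(u)-E_2(u)|\le Cc_1\|u\|_w^2$. For small $c_1$, the quantity $|E(u)|$ is thus comparable to $\|u\|_w^2$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

Choose $c$ in \eqref{small} so that $2C_1\beta\gamma\|u_0\|_{G^{1,1}}\le c_1$. Suppose that the solution exists in $C^1([-T,T];G^{3/4})$. For each $R$, the function $t\mapsto\|u(t)\|_w$ is continuous. Lemma \ref{lem-cons} and a continuity argument give
$$
\|u(t)\|_w\le C_1\|u_0\|_w\le C_1\|u_0\|_{G^{1,1}},\qquad|t|\le T .
$$
Letting $R\to\infty$, we obtain $\|u(t)\|_{G^{1,1}}\le C_1\|u_0\|_{G^{1,1}}$ on $[-T,T]$. By Proposition \ref{prop-loc}, the solution extends in $C^1G^{3/4}$ to $[-T-\delta,T+\delta]$, with $\delta$ independent of $T$. Starting from $T=0$ and repeating the argument proves the theorem. \qed

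\section{The analyticity radius for BO}

From now on $h=P=\infty$, and $u$ is the solution in Theorem \ref{thm2}. By Theorem \ref{thm1}, it is bounded in every $H^k$, uniformly in time. We write
$$
\langle f,g\rangle=\int f\bar g\,dx,\qquad u_-=\overline{u_+},\qquad T_uf=\Pi(uf),\qquad H^k_+=H^k\cap L^2_+ .
$$
The norm $\|\cdot\|$ is that of $L^2$. For real $v\in H^1$, the operator $L_v=D-T_v$ is self-adjoint on $H^1_+$ and bounded below. Its essential spectrum is $[0,\infty)$, since $T_v$ is compact relative to $D$.

\subsection{The Lax operator}

We use the Lax equation in the form given in \cite{Ge}:
$$
\partial_tL_u=[B_u,L_u],\qquad B_u=i(T_{|D|u}-T_u^2).
$$
The operator $B_u$ is bounded and skew-adjoint. Let $U_0'=B_uU_0$ with $U_0(0)=1$, and put $U(t)=U_0(t)e^{itL_{u_0}^2}$. Then $U(t)$ is unitary and solves $U'=AU$, where
$$
A\psi=(B_u+iL_u^2)\psi=-i\psi_{xx}-2u_+\psi_x-2\partial_x\Pi(u_-\psi).
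$$
Applying $\Pi$ to \eqref{ilw} gives $\partial_tu_+=Au_+$. Hence
\begin{equation}\label{lax}
L_{u(t)}U(t)=U(t)L_{u_0},\qquad u_+(t)=U(t)u_+(0).
\end{equation}
In particular, $\|e^{rL_{u(t)}}u_+(t)\|\in[0,\infty]$ is conserved for every $r\in\R$.

For $\eta>0$, let $S_\eta$ be multiplication by $e^{i\eta x}$ on $L^2_+$. Let $\Pi_I$ be the projection onto the frequencies in $I$. The next lemma is the identity underlying \cite{Ge}.

\begin{lemma}\label{lem-vir}
If $\widehat f\in C_c^\infty(0,\infty)$, then $x\,U(t)f=U(t)(xf-2tL_{u_0}f)$.
\end{lemma}

\begin{proof}
For $\psi\in H^2_+$, a direct computation gives
$$
[A,S_\eta]\psi=2i\eta S_\eta L_u\psi+i\eta^2S_\eta\psi-2\partial_x\big(e^{i\eta x}\Pi_{[-\eta,0]}(u_-\psi)\big).
$$
The last term has frequencies in $[0,\eta]$, so its norm is at most $C\eta^{3/2}\|u_-\psi\|_{L^1}$. By \eqref{lax},
$$
\frac d{dt}\,U^*S_\eta Uf=-2i\eta L_{u_0}f+o(\eta)
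$$
in $L^2$, locally uniformly in $t$. Integrate in time, subtract $f$, divide by $i\eta$ and let $\eta\to0$.
\end{proof}

The first part of the following lemma is Wu's identity \cite{Wu}. The argument for the second part is close to that in \cite{Sun}.

\begin{lemma}\label{lem-eig}
Let $v\in H^1$ be real, and let $L_v\phi=\lambda\phi$ with $\phi\ne0$.
\begin{description}
\item[(i)] If $\lambda\ne0$, then $\lambda$ is negative and simple, and $|\langle v_+,\phi\rangle|^2=2\pi|\lambda|\,\|\phi\|^2$.
\item[(ii)] If $\phi=v_+$, then $\lambda<0$ and $v_+=i/(x-p)$ with $\Im p=-1/(2|\lambda|)$.
\end{description}
\end{lemma}

\begin{proof}
For $\xi>0$ we have $(\xi-\lambda)\widehat\phi(\xi)=\widehat{v\phi}(\xi)$. The right side is continuous, and equals $\langle\phi,v_+\rangle$ at $\xi=0$. If $\lambda\ne0$, then $\widehat\phi$ is continuous near $0+$, and $-\lambda\widehat\phi(0+)=\langle\phi,v_+\rangle$.

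Applying $S_\eta^*$ to the eigenvalue equation gives
$$
(L_v-\lambda)S_\eta^*\phi=-\eta S_\eta^*\phi+\Pi\big(ve^{-i\eta x}\Pi_{[0,\eta]}\phi\big).
$$
By dominated convergence, as $\eta\to0$,
\begin{equation}\label{shift}
\eta^{-1}(L_v-\lambda)S_\eta^*\phi\to-\phi+\frac{\widehat\phi(0+)}{2\pi}v_+\quad\text{in }L^2 .
\end{equation}
Pairing with $\phi$, we obtain
\begin{equation}\label{wu}
2\pi\|\phi\|^2=\widehat\phi(0+)\langle v_+,\phi\rangle=-\lambda|\widehat\phi(0+)|^2 .
\end{equation}
This gives the sign of $\lambda$ and the identity in (i). It also shows that $\phi\mapsto\widehat\phi(0+)$ is injective on the eigenspace, so $\lambda$ is simple.

Now let $\phi=v_+$. Then $\widehat{v\phi}(0)=\|\phi\|^2\ne0$. Since $\widehat\phi\in L^2$, this excludes $\lambda=0$. By \eqref{wu}, $\widehat\phi(0+)=2\pi$, so the limit in \eqref{shift} is zero. As $\lambda$ is an isolated simple eigenvalue, we get $S_\eta^*\phi=c_\eta\phi+o(\eta)$ with $|c_\eta|\le1$.

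Writing $S_\eta^*=(S_{\eta/n}^*)^n$ and letting $n\to\infty$, we see that $S_\eta^*\phi\in\C\phi$ for every $\eta>0$. Thus $\widehat\phi(\xi+\eta)$ is a multiple of $\widehat\phi(\xi)$. It follows that $\widehat\phi(\xi)=2\pi e^{-ip\xi}$ with $\Im p<0$, that is, $\phi=i/(x-p)$. Finally, \eqref{wu} gives $\pi/|\Im p|=\|\phi\|^2=2\pi|\lambda|$.
\end{proof}

\subsection{Meromorphic continuation}

In this subsection the time is fixed and $L=L_u$. The space $G^s_+=G^s\cap L^2_+$ is the Hardy space of the half-plane $\Im z>-s$, and $e^{sD}g=g(\cdot-is)$ on this space.

\begin{lemma}\label{lem-dom}
Suppose that $u_+=\sum_{j=1}^J\frac i{x-p_j}+r$, where $\Im p_j<0$ and $r$ is bounded and holomorphic in $\Im z>-s$. Then $u_+\in\Dom e^{sL}$ if and only if $r\in G^s$. If $J=0$, then in this case
\begin{equation}\label{equiv}
\|e^{sD}u_+\|\le\exp\Big(3s\sup_{\Im z>-s}|u_+(z)|\Big)\,\|e^{sL}u_+\| .
\end{equation}
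\end{lemma}

\begin{proof}
Put $q_j=p_j-is$ and $\Theta=\prod_j(x-p_j)/(x-q_j)$. Then $\Theta$ is bounded and holomorphic in $\Im z>-s$, and multiplication by $\Theta$ is invertible on $L^2_+$ and on $H^1_+$. A computation gives $\Theta L\Theta^{-1}=D-Q$, where
$$
Qg=\Big(r+\sum_j\frac i{x-q_j}\Big)g+u_-g-\Theta\,(1-\Pi)(u_-\Theta^{-1}g).
$$
The function $u_-$ is bounded and holomorphic in the lower half-plane, and the range of $1-\Pi$ is the Hardy space of that half-plane. Estimating each term on the line $\Im z=-\rho$, we see that $Q$ is bounded on $G^\rho_+$, uniformly for $0\le\rho\le s$. If $J=0$, its norm is at most $3\sup|u_+|$.

Thus $Q_\rho=e^{\rho D}Qe^{-\rho D}$ is a bounded, strongly continuous family on $L^2_+$. The solution of $\partial_\rho Z_\rho=Q_\rho Z_\rho$, $Z_0=1$, is invertible. The family $e^{-\rho D}Z_\rho$ satisfies the Duhamel equation of the semigroup generated by $-(D-Q)$. Hence
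$$
\Theta e^{-sL}\Theta^{-1}=e^{-sD}Z_s .
$$
Taking ranges, we get $\Dom e^{sL}=\Theta^{-1}G^s_+$.

Now $\Theta u_+-\Theta r$ is a rational function in $G^s_+$. Also, $\Theta r\in G^s$ if and only if $r\in G^s$, because $r$ is bounded and $\Theta\to1$ at infinity. This proves the equivalence. If $J=0$, then $e^{sD}u_+=Z_se^{sL}u_+$, which gives \eqref{equiv}.
\end{proof}

The next lemma produces such a decomposition from the condition $u_+\in\Dom e^{\sigma L}$ alone.

\begin{lemma}\label{lem-det}
Let $\sigma>0$ and $u_+\in\Dom e^{\sigma L}$. Then the function
\begin{equation}\label{tau}
\tau(\zeta)=\exp\Big(-\int_0^\sigma u_+(\zeta-is)\,ds\Big),\qquad\Im\zeta>\sigma,
\end{equation}
extends holomorphically to $\C_+$. On $\Im\zeta\ge\varepsilon>0$, it is bounded by a constant depending only on $\varepsilon$, $\sigma$ and $\max_{|r|\le\sigma}\|e^{rL}u_+\|$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Construction of a determinant.} For $z\in\C_+$ and $f\in L^2_+$, put
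$$
\cR_zf=\frac{f-f(z)}{x-z}=\Pi\Big(\frac f{x-z}\Big).
$$
We have $\|\cR_z\|\le1/\Im z$ and $|f(z)|\le(4\pi\Im z)^{-1/2}\|f\|$. For $\zeta\in\C_+$ and $0\le s\le\sigma$, define
$$
\ell_sf=f(\zeta)+\frac1{2\pi i}\int_0^s\langle\cR_\zeta f,e^{-rL}u_+\rangle\,dr,\qquad
K_sf=\int_0^s(\ell_rf)\,e^{rL}u_+\,dr .
$$
The operator $K_s$ is an integral of rank one operators. It is trace class and holomorphic in $\zeta$. Its trace norm is at most
$$
C\big((\Im\zeta)^{-1/2}+(\Im\zeta)^{-1}\big),
$$
where $C$ depends only on $\sigma$ and $\max_{|r|\le\sigma}\|e^{rL}u_+\|$. Therefore $\det(1-K_\sigma)$ is holomorphic in $\C_+$ and obeys the required bound. We shall show that it equals $\tau$ when $\Im\zeta$ is large.

\textbf{Step 2. An identity for $K_s$.} From the definition of $\cR_z$,
$$
\partial_z\cR_z=\cR_z^2,\qquad [\cR_z,D]=-i\cR_z^2,\qquad [\cR_z,T_u]f=f(z)\cR_zu_+ .
$$
Let $\Im\zeta>\sigma$, $z_s=\zeta-is$ and $f\in H^1_+$. Let $g_s\in H^1_+$ solve the linear equation
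$$
\partial_sg_s=-Lg_s-g_s(z_s)\,u_+,\qquad g_0=f,
$$
whose last term is a bounded perturbation. The three identities above show that $\psi_s=\cR_{z_s}g_s$ solves $\partial_s\psi_s=-L\psi_s$. So $\psi_s=e^{-sL}\cR_\zeta f$.

By Cauchy's formula,
\begin{align*}
\frac d{ds}\,g_s(z_s)&=(T_ug_s)(z_s)-g_s(z_s)u_+(z_s)\\
&=\frac1{2\pi i}\int u\,\frac{g_s-g_s(z_s)}{x-z_s}\,dx=\frac1{2\pi i}\langle\psi_s,u_+\rangle .
\end{align*}
Hence $g_s(z_s)=\ell_sf$. Duhamel's formula then gives $g_s=e^{-sL}(1-K_s)f$. We have shown that
\begin{equation}\label{key}
\big(e^{-sL}(1-K_s)f\big)(\zeta-is)=\ell_sf .
\end{equation}
By density, this holds for all $f\in L^2_+$.

\textbf{Step 3. Conclusion.} Let $\Im\zeta$ be so large that $\|K_s\|<1$ for $0\le s\le\sigma$. Take $f=(1-K_s)^{-1}e^{sL}u_+$ in \eqref{key}. Since $\partial_sK_s$ is the rank one operator $f\mapsto(\ell_sf)e^{sL}u_+$, we get
$$
u_+(\zeta-is)=\ell_s(1-K_s)^{-1}e^{sL}u_+=-\partial_s\log\det(1-K_s).
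$$
Integration over $0\le s\le\sigma$ gives $\det(1-K_\sigma)=\tau$.
\end{proof}

\begin{corollary}\label{cor-mero}
Under the hypothesis of Lemma \ref{lem-det}, $u_+$ is meromorphic in $\Im z>-\sigma$, and
\begin{equation}\label{mero}
u_+(z)=u_+(z+i\sigma)+i\,\frac{\tau'}{\tau}(z+i\sigma).
\end{equation}
Moreover,
\begin{equation}\label{star}
\sigma^*(u)=\sup\{s\ge0:\ u_+\in\Dom e^{sL}\}.
\end{equation}
\end{corollary}

\begin{proof}
Formula \eqref{mero} is the logarithmic derivative of \eqref{tau}. It provides the continuation.

Since $u_+$ is bounded in $\C_+$, the function $\tau$ has no zero in $\Im\zeta\ge\sigma$. As $|x|\to\infty$, we have $\tau(\zeta+x)\to1$ for $\Im\zeta>\sigma$. By Vitali's theorem, this convergence is locally uniform in $\C_+$.

So for $s<\sigma$, the function $\tau$ has finitely many zeros $p_j+i\sigma$ in $\Im\zeta\ge\sigma-s$, listed with multiplicity. By \eqref{mero}, $r=u_+-\sum_ji/(z-p_j)$ is bounded and holomorphic in $\Im z>-s$. Lemma \ref{lem-dom} gives $r\in G^s$. Hence $\sigma^*(u)\ge\sigma$.

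Conversely, let $s<\sigma^*(u)$. Then $u_+$ has a decomposition with $r\in G^{s'}_+$ for some $s'>s$. Such an $r$ is bounded in $\Im z>-s$, so Lemma \ref{lem-dom} gives $u_+\in\Dom e^{sL}$.
\end{proof}

\subsection{Weak limits}

\begin{proposition}\label{prop-lim}
For each $j$ there is a real function $x_j(t)$ such that, as $|t|\to\infty$,
\begin{equation}\label{sol}
\frac{x_j(t)}t\to\frac1{y_j},\qquad u_+(t,\cdot+x_j(t))\rightharpoonup\frac i{x+iy_j}\quad\text{in }L^2 .
\end{equation}
If $|t_n|\to\infty$ and $a_n\in\R$, then along a subsequence either $u_+(t_n,\cdot+a_n)\rightharpoonup0$, or $x_j(t_n)-a_n$ converges to a finite limit for some $j$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The possible limits.} Put $V_nf=(U(t_n)f)(\cdot+a_n)$. Along a subsequence, $V_n$ converges weakly to a contraction $V$, and $-a_n/(2t_n)\to\lambda\in[-\infty,\infty]$.

The functions $u(t_n,\cdot+a_n)$ are bounded in $H^1$. They converge weakly and locally uniformly to a real $v\in H^1$ with $v_+=Vu_+(0)$. By \eqref{lax}, $V_nf$ is bounded in $H^1$ for $f\in H^1_+$. Passing to the limit in \eqref{lax}, we get $L_vV=VL_{u_0}$ on $H^1_+$.

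For $\widehat f\in C_c^\infty(0,\infty)$, Lemma \ref{lem-vir} gives
$$
V_n(2t_nL_{u_0}+a_n)f=V_n(xf)-xV_nf .
$$
The right side is bounded in $L^2_{\rm loc}$, and such $f$ are dense in $H^1_+$. If $\lambda=\pm\infty$, we divide by $a_n$ and obtain $V=0$. Otherwise we divide by $2t_n$ and obtain $V(L_{u_0}-\lambda)=0$. In that case $V$ vanishes on the orthogonal complement of $\ker(L_{u_0}-\lambda)$, and $L_vv_+=\lambda v_+$.

Suppose that $v\ne0$. By Lemma \ref{lem-eig}(ii), $\lambda=\lambda_j$ for some $j$, and $v_+=i/(x-b+iy_j)$ with $b\in\R$. Let $\varphi_j$ be a normalized eigenfunction of $L_{u_0}$ for $\lambda_j$. Then
\begin{equation}\label{rank}
v_+=\langle u_+(0),\varphi_j\rangle\,V\varphi_j .
\end{equation}
By Lemma \ref{lem-eig}, both $\|v_+\|^2$ and $|\langle u_+(0),\varphi_j\rangle|^2$ equal $2\pi|\lambda_j|$. So $\|V\varphi_j\|=1$, and $V_n\varphi_j$ converges strongly in $L^2$.

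Conversely, if $V\varphi_j\ne0$, then $\lambda=\lambda_j$. Then \eqref{rank} holds, and $v\ne0$.

\textbf{Step 2. The positions.} The function $\varphi=U(t)\varphi_j$ is a normalized eigenfunction of $L_{u(t)}$. Hence
$$
|\lambda_j|\le\int u|\varphi|^2\,dx\le\|u_0\|\,\|\varphi\|_{L^\infty}.
$$
Let $x_j(t)$ be a point where $|\varphi|$ is largest. Apply Step 1 with $a_n=x_j(t_n)$. The modulus of $V\varphi_j$ has a positive maximum at $0$. Therefore $\lambda=\lambda_j$, $v\ne0$ and $b=0$. Since the sequence $t_n$ is arbitrary, this proves \eqref{sol}.

Finally, let $a_n$ be arbitrary and suppose that $v\ne0$. Along a subsequence, the translates of $U(t_n)\varphi_j$ by $a_n$ and by $x_j(t_n)$ both converge strongly in $L^2$. This forces $x_j(t_n)-a_n$ to be bounded.
\end{proof}

\subsection{The proof of Theorem \ref{thm2}}

\textbf{Proof of (a).} By \eqref{lax}, the right side of \eqref{star} does not depend on time.

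\medskip
For the other two parts, fix $s<\sigma<\sigma^*$. Let $\tau(t,\zeta)$ be the function of Lemma \ref{lem-det} for $u(t)$. The bounds in that lemma involve only conserved quantities. So the functions $\tau(t,\cdot+a)$, with $t,a\in\R$, form a normal family on $\C_+$.

Let $|t_n|\to\infty$ and $a_n\in\R$. By Proposition \ref{prop-lim}, \eqref{tau} and Vitali's theorem, a subsequence of $\tau(t_n,\cdot+a_n)$ converges locally uniformly in $\C_+$. The limit is either
\begin{equation}\label{limits}
1\qquad\text{or}\qquad\frac{\zeta-i\sigma-b+iy_j}{\zeta-b+iy_j},\quad\text{where } b=\lim\,(x_j(t_n)-a_n).
\end{equation}
For $a_n=x_j(t_n)$, the second case occurs, with this $j$ and with $b=0$.

\medskip
\textbf{Proof of (b).} Only finitely many $y_j$ are smaller than $s$, because the $\lambda_j$ can accumulate only at $0$. For each of them, Hurwitz's theorem shows that for large $|t|$, the function $\tau(t,\cdot+x_j(t))$ has exactly one zero near $i(\sigma-y_j)$, and that this zero is simple. By \eqref{mero}, $u_+(t)$ has a pole
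$$
p_j(t)=x_j(t)-iy_j+o(1)
$$
with residue $i$. Its asymptotics follow from \eqref{sol}.

Suppose that along a sequence $|t_n|\to\infty$ there is another pole $z_n$ with $\Im z_n\ge-s$. Take $a_n=\Re z_n$. Then the limit in \eqref{limits} has a zero on the segment $i[\sigma-s,\sigma]$. So it is of the second kind, with $b=0$ and $y_j\le s$, hence $y_j<s$. Consequently $z_n-x_j(t_n)+iy_j\to0$. By the uniqueness just proved, $z_n=p_j(t_n)$ for large $n$, a contradiction.

\medskip
\textbf{Proof of (c).} Let $s<\min\{\sigma^*,y_1\}$. No function in \eqref{limits} vanishes in $\Im\zeta\ge\sigma-s$. Arguing by contradiction as above, we see that $\tau'/\tau$ is bounded in the strip $\sigma-s\le\Im\zeta\le\sigma$, uniformly for large $|t|$. By \eqref{mero}, $u_+(t)$ is bounded in $\Im z\ge-s$, uniformly for large $|t|$.

Now \eqref{equiv} and the conservation of $\|e^{sL_u}u_+\|$ give $\limsup_{|t|\to\infty}\|u(t)\|_{G^s}<\infty$. In particular,
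$$
\liminf_{|t|\to\infty}\sigma(t)\ge\min\{\sigma^*,y_1\}.
$$
On the other hand, $\sigma(t)\le\sigma^*$ for all $t$, by (a). If $y_1<\sigma^*$, then (b) provides a pole with $\Im p_1(t)\to-y_1$, so that $\limsup_{|t|\to\infty}\sigma(t)\le y_1$. This proves (c). \qed

\end{document}
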